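\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\mathop{\textup{vol}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Open Question}
\numberwithin{equation}{section}

\title{Coding, quantization and covering\\ are equivalent problems for lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relations between the notions of asymptotic goodness for
lattices compared by Erez, Litsyn and Zamir. We prove that goodness for
Gaussian channel coding, for quantization and for covering are the same
property, up to commensurability of subexponential index. With no change
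of lattice, semistable good codes are good quantizers, and good
quantizers with packing efficiency bounded below are good codes.
Goodness for secrecy implies none of the three. Goodness for packing
implies goodness for coding iff the Minkowski--Hlawka bound has the
optimal exponent.
\end{abstract}

\section{Introduction}

In \cite{ELZ}, Erez, Litsyn and Zamir show that a single sequence of
lattices can be asymptotically good for packing, covering, quantization
and coding. They do so by proving each property for a random lattice,
which leaves open whether any of the properties forces the others.
Covering implies quantization \cite{ZF,ELZ}, but we know of no earlier
implication between coding and any of the other three, and in
applications goodness for coding and for quantization are treated as
separate requirements (see \cite{Z} for background). Here, we show that
they are essentially one requirement.

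We consider sequences of lattices $L\subset\R^n$ with $n\to\infty$, and
omit the index from the notation. Let $V=V(L)$ be the Voronoi cell,
$\lambda$ the minimal distance, and $\mu$ the covering radius. Let $B_t$
be the closed ball of radius $t$ about the origin, and $\gamma_s$ the
centered Gaussian measure with covariance $s^2I$. Define $r$, $\sigma$
and $G$ by
$$
\vol B_r=\det L,\qquad
\sigma=\frac{(\det L)^{1/n}}{\sqrt{2\pi e}},\qquad
G=\frac{\int_V|x|^2\,dx}{n(\det L)^{1+2/n}},
$$
where $\det L$ is the covolume. Then $G>1/(2\pi e)$, and
$n\sigma^2\le r^2=(1+o(1))n\sigma^2$. The sequence is \textit{good for}
\begin{itemize}
\item \textit{packing} if $\liminf\lambda/r\ge1$,
\item \textit{covering} if $\mu/r\to1$,
\item \textit{quantization} if $G\to1/(2\pi e)$, and
\item \textit{coding} if $\gamma_{c\sigma}(V)\to1$ for every fixed
$0<c<1$.
\end{itemize}
The last condition says that nearest point decoding achieves Poltyrev's
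capacity. We do not prescribe an error exponent.

Call two sequences $L$ and $L'$ \textit{equivalent} if $L\cap L'$ has
index $e^{o(n)}$ in both. Our main theorem is the following:

\begin{theorem}
\label{main}
For a sequence of lattices $L$, each of these conditions implies the
others:
\begin{enumerate}
\item $L$ is equivalent to a sequence that is good for coding,
\item $L$ is equivalent to a sequence that is good for quantization,
\item $L$ is equivalent to a sequence that is good for covering,
\item $L$ is equivalent to a sequence that is good for all three,
\item $\vol(V\cap B_r)=e^{-o(n)}\det L$.
\end{enumerate}
\end{theorem}

In general one must change the lattice. If $L$ has determinant $1$ and
all four properties, then $L\oplus\Z$ is good for covering but not for
coding, while $L\oplus n\Z$ is good for coding but not for quantization.
However, mild non-degeneracy conditions make the change unnecessary.
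Recall that $L$ is \textit{semistable} if
$(\det M)^{1/k}\ge(\det L)^{1/n}$ for every sublattice $M$ of rank
$k\ge1$. For example, all integral unimodular lattices are semistable.

\begin{theorem}
\label{direct}
\leavevmode
\begin{enumerate}
\item If $L$ is good for quantization and $\liminf\lambda/r>0$, then $L$
is good for coding.
\item If $L$ is good for coding and semistable, then $L$ is good for
quantization.
\end{enumerate}
In particular, a sequence that is good for packing and covering has all
four properties.
\end{theorem}

The closest earlier result for lattices that we know is that of Campello,
Dadush and Ling \cite{CDL}, who show that goodness for coding alone
suffices to reach the capacity of the power-constrained Gaussian channel
by probabilistic shaping. Part~(1) of Theorem~\ref{direct} has a relative
for linear codes: Pernice, Sprumont and Wootters \cite{PSW} pass from list
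decoding to unique decoding under a condition on the minimal distance.

Section~\ref{roundsec} studies condition~(5) and proves part~(1) of
Theorem~\ref{direct}. Section~\ref{index} proves Theorem~\ref{main}.
Section~\ref{quant} determines exactly which good codes are good
quantizers, and bounds the covering radius of a good quantizer.
Section~\ref{theta} shows that having the theta series of a random
lattice does not imply~(5). Finally, Section~\ref{packing} treats packing
and says what remains open.

\section{Round Voronoi cells}
\label{roundsec}

Let $d_L(x)$ be the distance from $x$ to $L$, and let
$$
m_L(t)=\frac{\vol(V\cap B_t)}{\det L}.
$$
This is the density of $L+B_t$, or the Haar measure of $\{d_L\le t\}$ in
$\R^n/L$. We write $\omega=m_L(r)$, and call the sequence \textit{round}
if $\omega=e^{-o(n)}$. Thus, roundness is condition~(5) of
Theorem~\ref{main}.

We will use three simple facts. First, $m_L(t)\le(t/r)^n$. Second,
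$m_L(at)\ge a^nm_L(t)$ for $0<a\le1$, because $V$ is convex. Hence $L$ is
round as soon as $m_L(t)=e^{-o(n)}$ for some $t=(1+o(1))r$. Third, if $M$
has index $N$ in $L$, then
\begin{equation}
\label{indexbound}
m_M(t)\le m_L(t)\le N\,m_M(t).
\end{equation}
It follows that a sequence equivalent to a round one is round.

\begin{lemma}
\label{goodround}
A sequence that is good for coding, quantization or covering is round.
\end{lemma}

\begin{proof}
For covering, use $m_L(\mu)=1$. For quantization, let $X$ be uniform on
$V$ and $t^2=(1+1/n)\E|X|^2$. Then $t=(1+o(1))r$, and
$m_L(t)\ge1/(n+1)$ by Markov's inequality.

For coding, a diagonal argument gives $s=(1-o(1))\sigma$ with
$\gamma_s(V)\to1$. The shell on which
$\bigl||x|^2-ns^2\bigr|\le n^{2/3}s^2$ also has measure tending to $1$,
and on it the density of $\gamma_s$ is at most $e^{o(n)}/\det L$. Thus,
$V$ meets the shell in a set of volume at least $e^{-o(n)}\det L$. The
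outer radius of the shell is $(1+o(1))r$.
\end{proof}

Roundness looks much weaker than any kind of goodness, since it concerns
only a tiny part of $V$. We amplify it by concentration of measure, in
the manner of the blowing-up lemma of Ahlswede, G\'acs and K\"orner
\cite{AGK}. The inequality we need (see \cite{Mau}) is that for every
Borel set $S$ and $u>0$,
\begin{equation}
\label{conc}
\gamma_\sigma\{x:\textup{dist}(x,S)\ge u\}
\le\frac{e^{-u^2/(4\sigma^2)}}{\gamma_\sigma(S)}.
\end{equation}
Bounding the Gaussian density from below shows that for $S\subseteq B_r$,
\begin{equation}
\label{dens}
\gamma_\sigma(S)\ge e^{n/2-r^2/(2\sigma^2)}\,\frac{\vol S}{\det L}
=e^{-o(n)}\,\frac{\vol S}{\det L}.
\end{equation}

\begin{proposition}
\label{decode}
If $L$ is round and $\liminf\lambda/r>0$, then for every fixed $0<c<1$,
the error probability $1-\gamma_{c\sigma}(V)$ is exponentially small in
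$n$.
\end{proposition}

\begin{proof}
By \eqref{dens}, $\gamma_\sigma(V)=e^{-o(n)}$. Since $V$ is convex and
contains $B_{\lambda/2}$, we have $c^{-1}V\supseteq V+B_u$ with
$u=(c^{-1}-1)\lambda/2$. Now $u^2/\sigma^2$ is at least a constant times
$n$, and $\gamma_{c\sigma}(V)=\gamma_\sigma(c^{-1}V)$, so the result
follows from \eqref{conc}.
\end{proof}

Together with Lemma~\ref{goodround}, this proves part~(1) of
Theorem~\ref{direct}. Without a hypothesis on $\lambda$, the same idea
shows that the transmitted point lies on a short list. A random
sublattice, as in Loeliger's averaging argument \cite{Lo}, then removes
the rest of the list.

\begin{lemma}
\label{sub}
If $L$ is round, then it has a sublattice $L_1$ of index $e^{o(n)}$ with
$\gamma_\sigma(V(L_1))\to1$, where $\sigma=\sigma(L)$.
\end{lemma}

\begin{proof}
Let $\delta=(\omega/2)e^{n/2-r^2/(2\sigma^2)}$, which is $e^{-o(n)}$.
Choose $\eta\to0$ so slowly that $\eta\ge n^{-1/4}$ and
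$e^{-\eta^2n/4}/\delta\to0$, and set
$$
N=2(1+2\eta)^n/\omega=e^{o(n)}.
$$
For $x$ uniform on $V$, the expected number of lattice points in
$x+B_{(1+2\eta)r}$ is $(1+2\eta)^n$. Let $S$ be the set of
$x\in V\cap B_r$ for which this number is at most $N$. By Markov's
inequality, $\vol S\ge(\omega/2)\det L$, and therefore
$\gamma_\sigma(S)\ge\delta$.

Let $Z$ have law $\gamma_\sigma$. With probability $1-o(1)$, we have
$|Z|\le(1+\eta)r$, and by \eqref{conc} there is a point $x\in S$ with
$|Z-x|<\eta r$. In that case, the ball $Z+B_{|Z|}$ lies in
$x+B_{(1+2\eta)r}$. It then contains at most $N$ lattice points, and each
of them has length at most $4r$.

Choose a prime $p$ with $nN<p\le2nN$. The cell $V$ lies in a slab of
width $\lambda$, and $\vol_nB_r\ge(2r/n)\vol_{n-1}B_r$, because a ball
contains a double cone. Hence $\omega\le n\lambda/(2r)$, and so
$p\lambda>4r$. Thus, none of the non-zero points above lies in $pL$.

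Let $L_1$ be the kernel of a uniformly random non-zero homomorphism
$L\to\F_p$. A vector outside $pL$ lies in $L_1$ with probability less
than $1/p$. If $Z+B_{|Z|}$ contains no non-zero point of $L_1$, then
$Z\in V(L_1)$. The expectation of $1-\gamma_\sigma(V(L_1))$ is therefore
at most $o(1)+N/p=o(1)$.
\end{proof}

\section{Changing the lattice by a small index}
\label{index}

To prove Theorem~\ref{main}, we must fill the holes of $L_1$ without
harming its decoder. We use two standard lemmas. The first is the device
behind Rogers's construction in \cite{Ro1}, in the form found in
\cite{GMR}.

\begin{lemma}
\label{double}
Every lattice $M$ has index $2$ in a lattice $M'$ such that all vectors
of $M'\setminus M$ have length at least $\mu(M)/2$.
\end{lemma}

\begin{proof}
Choose $x$ with $d_M(x)=\mu(M)$, and $z\in\frac12M$ with
$|x-z|\le\mu(M)/2$. Then $d_M(z)\ge\mu(M)/2$, and we can take
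$M'=M\cup(M+z)$.
\end{proof}

\begin{lemma}
\label{grid}
Let $q$ be a positive integer, $\varepsilon\ge\mu(M)/q$, and $y$ uniform
on $q^{-1}M/M$. Then for all $x\in\R^n$ and $t\ge\varepsilon$,
$$
m_M(t-\varepsilon)\le\Pr\bigl(d_M(x-y)\le t\bigr)\le m_M(t+\varepsilon).
$$
\end{lemma}

\begin{proof}
Let $u$ be uniform on $V(q^{-1}M)$ and independent of $y$. Then
$|u|\le\varepsilon$, and $x-y+u$ is uniform on $\R^n/M$.
\end{proof}

The covering argument below is repeated squaring of the uncovered
density, which goes back to Rogers \cite{Ro2} (see \cite{CF} for linear
codes). The point here is that the total index remains small enough for
the decoder to survive.

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (4) implies (1), (2) and (3), and each of those implies (5) by
Lemma~\ref{goodround} and \eqref{indexbound}. Suppose then that $L$ is
round. Throughout the proof, $r$ and $\sigma$ refer to $L$. Let $L_1$ be
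as in Lemma~\ref{sub}, so that $m_{L_1}(r)=e^{-o(n)}$.

Starting from $L_1$, apply Lemma~\ref{double} for as long as the covering
radius exceeds $8r$. Every new vector has length greater than $4r$, so
each step doubles $m(r)$. The process therefore stops at a lattice $L_2$
with
$$
[L_2:L_1]\le1/m_{L_1}(r)=e^{o(n)}\qquad\text{and}\qquad\mu(L_2)\le8r.
$$
The new vectors do not change the Voronoi cell inside $B_{2r}$, so we
still have $\gamma_\sigma(V(L_2))\to1$. Set
$\omega_2=m_{L_2}(r)=e^{-o(n)}$.

Choose a prime $q$ with $n^2\le q\le2n^2$. Let $\varepsilon=8r/q$ and
$\Gamma=q^{-1}L_2/L_2\cong\F_q^n$. By Lemma~\ref{grid}, the set
$$
S=\{y\in\Gamma:d_{L_2}(y)\le r+\varepsilon\}
$$
has density at least $\omega_2$ in $\Gamma$. Let $k$ and $\ell$ be the
least integers with $q^{k-1}\omega_2\ge n^2$ and $(3/2)^\ell>3n$. Then
$$
N:=q^{k+\ell}\le\omega_2^{-1}e^{O(\log^2n)}=e^{o(n)}.
$$
Take independent uniform elements $g_1,\dots,g_{k+\ell}$ of $\Gamma$. Let
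$H_j$ be the span of the first $j$ of them, $U_j$ the complement of
$S+H_j$, and $u_j$ the density of $U_j$. Let $L_3$ be the preimage of
$H_{k+\ell}$ in $q^{-1}L_2$. Both $L$ and $L_3$ contain $L_1$ with index
$e^{o(n)}$, so they are equivalent. In particular,
$r(L_3)=(1+o(1))r$ and $\sigma(L_3)=(1+o(1))\sigma$.

First we check covering. For fixed $y\in\Gamma$, the $q^{k-1}$ elements
$$
y-(g_1+a_2g_2+\dots+a_kg_k),\qquad a_2,\dots,a_k\in\F_q,
$$
are uniform and pairwise independent. By Chebyshev's inequality, they all
miss $S$ with probability at most $1/(q^{k-1}\omega_2)\le n^{-2}$. Hence
$u_k\le1/n$ with probability at least $1-1/n$.

Since $U_{j+1}\subseteq U_j\cap(U_j+g_{j+1})$, the expectation of
$u_{j+1}$ given $g_1,\dots,g_j$ is at most $u_j^2$. Let
$b_i=n^{-(3/2)^i}$. If $u_{k+i}\le b_i$, then $u_{k+i+1}>b_{i+1}$ with
conditional probability at most $b_i^{1/2}$. The sum of these
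probabilities is $o(1)$, and $b_\ell<n^{-3n}\le q^{-n}$. Thus, with
probability $1-o(1)$ the set $U_{k+\ell}$ is empty, and then
$\mu(L_3)\le r+2\varepsilon$.

Next we check coding. Choose $\eta\to0$ so slowly that
$\eta\ge n^{-1/4}$ and
\begin{equation}
\label{union}
N\left(\frac{(1-\eta)r+\varepsilon}{r(L_2)}\right)^n\to0,
\end{equation}
which is possible because $N(r/r(L_2))^n=e^{o(n)}$. Let $Z$ have law
$\gamma_{(1-2\eta)\sigma}$, independently of the $g_j$. With probability
$1-o(1)$, we have $Z\in V(L_2)$ and $|Z|\le(1-\eta)r$. If such a point is
not in $V(L_3)$, then $d_{L_2}(Z-y)\le(1-\eta)r$ for some non-trivial
linear combination $y$ of the $g_j$. There are fewer than $N$
combinations, and each is uniform on $\Gamma$. By Lemma~\ref{grid}, the
probability of this event is at most the quantity in \eqref{union}.

The expected error probability of $L_3$ at noise level $(1-2\eta)\sigma$
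is therefore $o(1)$. By Markov's inequality, some choice of the $g_j$
gives both error probability $o(1)$ and $\mu(L_3)\le r+2\varepsilon$.
This sequence $L_3$ is good for coding and covering, and hence also for
quantization.
\end{proof}

\section{From coding to quantization}
\label{quant}

In this section, we normalize so that $\det L=1$. A quotient of lattices
is always realized by orthogonal projection.

Every lattice has a canonical filtration
$0=M_0\subset M_1\subset\dots\subset M_\ell=L$ by primitive sublattices
(see \cite{Gr}). The quotient $M_j/M_{j-1}$ is semistable, of rank $n_j$
and determinant $s_j^{n_j}$ say, and $s_1<\dots<s_\ell$. We call the $s_j$
the \textit{slopes} of $L$. The slopes of $L^*$ are their reciprocals,
and every rank $k$ sublattice of $L$ has determinant at least $s_1^k$.
Set
$$
Q(L)=\frac1n\sum_jn_js_j^2.
$$
Since $\sum n_j\log s_j=0$, we have $Q(L)\ge1$, with equality iff $L$ is
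semistable.

\begin{theorem}
\label{iff}
A sequence $L$ is good for quantization iff it is round and $Q(L)\to1$.
\end{theorem}

By Lemma~\ref{goodround}, this contains part~(2) of Theorem~\ref{direct}.
For the proof we need concentration of measure on the torus, which comes
from the following theorem. It is not used elsewhere in the paper.

\begin{theorem}[Letwin, Reis and Rothvoss {\cite[Theorem 1.1]{LRR}}]
\label{lift}
There is an absolute constant $\alpha>0$ with the following property. If
$M\subset\R^k$ is a lattice and every sublattice of $M^*$ has determinant
at least $1$, then the Haar probability measure on $\R^k/M$ is the image
of a probability measure $e^{-U(x)}\,dx$ on $\R^k$ with
$U(x)-\alpha|x|^2/2$ convex.
\end{theorem}

Such a measure satisfies the Gaussian concentration and Poincar\'e
inequalities with constant $\alpha$ (see \cite{BGL}), and after a
translation it has mean zero. Suppose all the slopes of a rank $k$
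lattice $M$ are at most $s$. Applying Theorem~\ref{lift} to $s^{-1}M$
shows that under Haar measure, for $u>0$,
\begin{equation}
\label{torus}
\Pr(d_M\le\E d_M-u)\le e^{-\alpha u^2/(2s^2)},\quad
\textup{Var}\,d_M\le\frac{s^2}{\alpha},\quad
\E d_M^2\le\frac{ks^2}{\alpha}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{iff}]
For necessity, it is enough by Lemma~\ref{goodround} to show that
$2\pi eG\ge Q(L)$. Let $X$ be uniform on $V$, let $X_j$ be its component
in the span of $M_j/M_{j-1}$, and set $a_j=2\pi e\,\E|X_j|^2/n_j$. The
vector $(X_j,\dots,X_\ell)$ is uniform modulo $L/M_{j-1}$. Its density is
therefore at most $1/\det(L/M_{j-1})$, and its entropy is at least
$\sum_{i\ge j}n_i\log s_i$. Comparison with the Gaussian upper bound for
entropy gives
$$
\sum_{i\ge j}n_i\log(a_i/s_i^2)\ge0
$$
for every $j$. Because the slopes increase, summation by parts yields
$$
\sum_in_i(a_i-s_i^2)\ge\sum_in_is_i^2\log(a_i/s_i^2)\ge0,
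$$
which is the desired inequality.

Conversely, suppose that $L$ is round and $Q(L)\to1$. Then
$$
\sum_jn_j(s_j^2-1-\log s_j^2)=o(n).
$$
Each term is non-negative, and $s^2-1-\log s^2\ge s^2/3$ for $s\ge2$, so
\begin{equation}
\label{heavy}
\sum_{s_j>2}n_js_j^2=o(n).
\end{equation}
Let $M$ be the largest member of the filtration whose slopes are at most
$2$. It has corank $k=o(n)$ and $\det M\le1$. The projection of
$V\cap B_r$ to the span of $M$ lies in $V(M)\cap B_r$, so
$$
\omega\le m_M(r)\vol_kB_r\le m_M(r)(2\pi er^2/k)^{k/2}=m_M(r)\,e^{o(n)}.
$$
(The factor is $1$ if $k=0$.) Thus, $m_M(r)=e^{-o(n)}$. The first
inequality in \eqref{torus} now gives $\E d_M\le r+o(\sqrt n)$, and the
second gives $\E d_M^2\le r^2+o(n)$.

The product of $V(M)$ with the cells $V(M_j/M_{j-1})$ for $s_j>2$ is a
fundamental domain for $L$, so its second moment is at least that of $V$.
By the third inequality in \eqref{torus} together with \eqref{heavy}, we
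find that $nG\le r^2+o(n)$, as desired.
\end{proof}

What about the covering radius of a good quantizer? Autissier \cite{Au}
and Magazinov \cite{Mag} proved that $\mu^2\le3nG$ for every lattice of
determinant $1$, which gives $\limsup\mu/r\le\sqrt3$. The next result
lowers this to $\sqrt2$.

\begin{proposition}
\label{cover}
If $\det L=1$ and $\varepsilon=\log(2\pi eG)$, then
$$
\mu^2\le2nG\left(1+\sqrt\varepsilon\right)^3.
$$
\end{proposition}

\begin{proof}
Let $X$ be uniform on $V$, let $Z$ be an independent standard Gaussian
vector, and set $Y_s=X+\sqrt sZ$. Let $\rho_s$ be the gradient of the
logarithm of the density of $Y_s$, and $J(s)=\E|\rho_s(Y_s)|^2$. The
entropy of $Y_s$ lies between $0$ and $(n/2)\log(2\pi e(G+s))$, and its
derivative is $J(s)/2$ by de Bruijn's identity. Hence, for $\eta>0$,
$$
\int_0^\eta\left(J(s)-\frac n{G+s}\right)ds\le n\varepsilon.
$$
Take $\eta=G\sqrt\varepsilon$, and fix $s\in(0,\eta]$ at which the
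integrand is at most $n\sqrt\varepsilon/G$. Write $Y=Y_s$ and $v=G+s$.
Since $\E|Y|^2=nv$ and $\E\langle\rho_s(Y),Y\rangle=-n$, we have
$$
\E|\rho_s(Y)+Y/v|^2=J(s)-n/v\le n\sqrt\varepsilon/G.
$$

The class $y$ of $Y$ modulo $L$ is uniform and independent of $Z$. Also,
$\rho_s(Y)=-\E(Z\mid Y)/\sqrt s$, and therefore $\E(\rho_s(Y)\mid y)=0$.
It follows that $b(y)=\E(Y\mid y)$ satisfies
$$
\E|b(y)|^2\le v^2n\sqrt\varepsilon/G\le
nv\left(\sqrt\varepsilon+\varepsilon\right).
$$

Now fix $z\in\R^n$. Given $y$, draw $Y'$ and $Y''$ independently from the
conditional laws of $Y$ on the classes $y$ and $z-y$. Each has the same
law as $Y$, and $Y'+Y''\in z+L$. Thus,
$$
d_L(z)^2\le2nv+2\E\langle b(y),b(z-y)\rangle
\le2nv\left(1+\sqrt\varepsilon+\varepsilon\right),
$$
and $v\le G(1+\sqrt\varepsilon)$ completes the proof.
\end{proof}

\section{Theta series}
\label{theta}

Let $\Theta_L(t)=\sum_{x\in L}e^{-\pi t|x|^2}$. By Poisson summation, the
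largest relative deviation of $\gamma_s$ modulo $L$ from the uniform
density is $\Theta_{L^*}(2\pi s^2)-1$. Following Ling, Luzzi, Belfiore and
Stehl\'e \cite{LLBS}, we call a sequence of determinant $1$ \textit{good
for secrecy} if $\Theta_{L^*}(t)-1$ is exponentially small for each fixed
$t>1$. This is how a random lattice behaves, and the range of $t$ cannot
be enlarged. One might hope to add this property to Theorem~\ref{main},
but that is not possible.

\begin{theorem}
\label{secrecy}
There is a sequence of lattices that is good for secrecy but is not
round. Hence no equivalent sequence is good for coding, quantization or
covering.
\end{theorem}

\begin{proof}
Let $\theta=\Theta_\Z$, and choose a prime $p$ with
$\theta(1)^n\le p\le2\theta(1)^n$. Take $c$ uniformly among the non-zero
vectors of $\F_p^n$, and set $K=\Z^n+\Z c/p$. Let $L^*$ be a uniformly
random sublattice of index $p$ in $K$. Then $\det L=1$.

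A vector of $\Z^n\setminus p\Z^n$ lies in $pK$ with probability
$(p-1)/(p^n-1)\le p^{1-n}$, so for all $t>0$,
$$
\E\,\Theta_{pK}(t)\le\theta(p^2t)^n+p^{1-n}\theta(t)^n.
$$
Replacing $t$ by $t/p^2$ and using $\theta(1/t)=\sqrt t\,\theta(t)$ gives
$$
\E\,\Theta_K(t)\le\theta(t)^n+p\,t^{-n/2}\theta(p^2/t)^n.
$$
A vector of $K\setminus pK$ lies in $L^*$ with probability less than
$1/p$. Therefore
$$
\E\,\Theta_{L^*}(t)-1\le\bigl(\theta(p^2t)^n-1\bigr)+p^{1-n}\theta(t)^n
+\left(\frac{\theta(t)}{\theta(1)}\right)^n+t^{-n/2}\theta(p^2/t)^n.
$$
The right side is $2+o(1)$ at $t=1$ and exponentially small at $t=2$. By
Markov's inequality, we can choose $L$ so that $\Theta_{L^*}(t)-1$ is at
most three times this bound at both points. Since $\Theta_{L^*}(t)-1$ is
decreasing and log-convex in $t$, it is exponentially small for each
fixed $t>1$.

To see that $L$ is not round, consider the $\Z^n$--periodic set
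$$
F=\Bigl\{x\in\R^n:\sum_i\cos2\pi x_i\ge0.3n\Bigr\}.
$$
Here $\sigma^2=1/(2\pi e)$, so under $\gamma_\sigma$ each cosine has mean
$e^{-\pi/e}=0.3148\dots$, and $\gamma_\sigma(F)\to1$. On the other hand,
$\int_0^1e^{\beta\cos2\pi x}\,dx\le e^{\beta^2/4}$, and taking
$\beta=0.6$ shows that $F$ has density at most $e^{-0.09n}$.

The lattice $L$ contains $K^*\subset\Z^n$ with index $p$, so $F+L$ is a
union of at most $p$ translates of $F$. Because
$\log\theta(1)=0.0829\dots$, the density of $F+L$ is at most
$2e^{-0.007n}$.

Suppose $L$ were round, and take $L_1$ from Lemma~\ref{sub}. The set
$$
V(L_1)\cap F\cap\{x:|x|^2\ge(n-n^{2/3})\sigma^2\}
$$
would have $\gamma_\sigma$--measure tending to $1$. But its volume is at
most $2e^{-0.007n}\det L_1$, and both $\det L_1$ and the Gaussian density
on it are at most $e^{o(n)}$. This is a contradiction.
\end{proof}

\section{Packing}
\label{packing}

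Goodness for packing does not follow from the conditions of
Theorem~\ref{main}, even up to equivalence. If $L$ has all four
properties, then $L^{\oplus5}$ is still good for coding, quantization and
covering. Any equivalent sequence $L'$ meets the first summand in a
sublattice of index $e^{o(n)}$, so Minkowski's theorem gives
$\lambda(L')\le(2/\sqrt5+o(1))r(L')$.

The implication in the other direction turns out to be a familiar
problem. Let $\Delta_n$ be the largest density of a lattice packing in
$\R^n$, that is, the maximum of $(\lambda/2r)^n$. The Minkowski--Hlawka
theorem gives $\Delta_n\ge2^{-n}$.

\begin{theorem}
\label{pack}
Every sequence that is good for packing is good for coding iff
$\Delta_n=2^{-n+o(n)}$.
\end{theorem}

\begin{proof}
Suppose there is a constant $\kappa>1$ and a sequence $L$ with
$\lambda\ge\kappa r$. Let $L'=L\oplus a\Z$, where
$$
a=\frac{\vol_{n+1}B_\lambda}{\det L}\ge\frac{2\lambda\kappa^n}{n+1}.
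$$
For large $n$ we have $\lambda(L')=r(L')=\lambda$, so $L'$ is good for
packing. However, $m_{L'}(\lambda)\le2\lambda/a$ is exponentially small,
so $L'$ is not good for coding by Lemma~\ref{goodround}.

Conversely, suppose $L$ is good for packing but not for coding. By
Proposition~\ref{decode} it is not round, so along a subsequence
$\omega\le2^{-4cn}$ for some $c>0$. Let $t=\min(\lambda,r)=(1-o(1))r$. It
suffices to find a lattice that contains $L$ with index at least $2^{cn}$
and has minimal distance at least $(1-o(1))t$.

Apply Lemma~\ref{double} repeatedly while the covering radius is at least
$2t$. This keeps the minimal distance at least $t$, so we are done if we
can take $\lceil cn\rceil$ steps. Otherwise we reach a lattice $M$ with
$\mu(M)<2t$ and $m_M(t)\le2^{-3cn}$. Choose a prime $p$ between $2^{cn}$
and $2^{cn+1}$, and $y$ uniformly in $p^{-1}M/M$. By Lemma~\ref{grid},
the probability that $d_M(jy)\le t-2t/p$ for some $1\le j<p$ is at most
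$p\,m_M(t)$, which is less than $1$ for large $n$. Thus, for some $y$ the
lattice $M+\Z y$ contains $M$ with index $p$ and has minimal distance at
least $(1-2/p)t$.
\end{proof}

We do not know whether the two conditions in Theorem~\ref{pack} hold. We
also leave open whether the change of lattice in Theorem~\ref{main} is
needed in passing from quantization to covering.

\begin{question}
Is every sequence that is good for quantization also good for covering?
In other words, can the bound $\limsup\mu/r\le\sqrt2$ from
Proposition~\ref{cover} be lowered to $1$?
\end{question}

By Theorem~\ref{main}, the deep holes of a counterexample would have to
disappear in some equivalent sequence.

\end{document}
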